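# Shape and size of the gluon polarization effect in the Higgs transverse momentum distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearly polarized gluons add a parity-dependent term to the transverse momentum distribution of a spin-0 boson. In a Gaussian model this term has the sign pattern $+-+$, which has been proposed as a general signature. We show that the pattern is not general and derive what holds instead. We obtain optimal bounds on the moments of the distribution from positivity alone. For a nodeless gluon polarization, we show that the weights which always favor the scalar are exactly the convex functions of $q_T^2$. We count the nodes exactly for a class of distributions that is closed under evolution with a running coupling. Finally, we find the large-mass limit of the resummed modulation, which has no node for $q_T\le Q/\ln(Q^2/\Lambda^2)$ and is independent of the transverse nonperturbative input.

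### Introduction

A spin-0 boson produced in gluon fusion is sensitive to the distribution $h_1^{\perp g}$ of linearly polarized gluons [1]. Den Dunnen, Boer, Pisano, Schlegel and Vogelsang [2,3] found that its spectrum acquires a factor $1\pm R(q_T)$, with the sign given by the parity. They computed $R$ at tree level for Gaussian distributions. In Ref. [2] they stated that a scalar is always enhanced, then suppressed, then enhanced again as $q_T$ grows, and they expected higher orders to preserve this pattern.

The polarization is also generated perturbatively [4]. Numerical studies with transverse momentum dependent (TMD) evolution give a 2–5% effect at the Higgs mass, with a model-dependent decrease in the boson mass $Q$ [5–7]. The matching of $h_1^{\perp g}$ is now known at two [8] and three loops [9], and it enters the first fits of gluon TMDs [10]. To our knowledge, however, the only general results on the shape are still the two sum rules of Ref. [3]: the polarized term has vanishing zeroth and second moments. These require at least two nodes, provided the moments converge.

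We derive four results that go further.

1. Positivity gives an optimal bound on the scalar–pseudoscalar asymmetry of every moment $\langle q_T^s\rangle$ with $0<s\le4$.
2. The sign pattern is replaced by an ordering of all convex observables, which survives evolution.
3. The number of nodes can be zero, one or arbitrarily large. In a wide class it is fixed by a single exponent. In particular, the model of Ref. [2] keeps exactly two nodes under the evolution specified below.
4. In the resummed QCD expression at large $Q$, the ratio $R$ has an explicit positive asymptotic form, uniformly down to $q_T=0$.

### TMD factorization

Write $q=q_T$. At leading power in $q/Q$, the cross section for a scalar ($+$) or pseudoscalar ($-$) is [3,5,6]

$$
\frac{d\sigma_\pm}{dy\,d^2\mathbf q}=\mathcal H_\pm\,[U(q)\pm\Delta(q)],\qquad R=\frac{\Delta}{U},\tag{1}
$$

where $\mathcal H_\pm$ does not depend on $q$. For $W=U,\Delta$ one has

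$$
W(q)=\frac1{2\pi}\int_0^\infty db\,b\,J_0(qb)\,\tilde W(b),\qquad
\tilde U=E\tilde f_A\tilde f_B,\qquad \tilde\Delta=E\tilde H_A\tilde H_B,\tag{2}
$$

$$
\tilde f_i(b)=\int d^2\mathbf p\,J_0(pb)f_i(p),\qquad
\tilde H_i(b)=\int d^2\mathbf p\,J_2(pb)H_i(p).
$$

Here $f_i=f_1^g(x_i,p^2)$ and $H_i=p^2h_1^{\perp g}(x_i,p^2)/2M^2$ are taken at a reference scale $Q_0$, and $M$ is the proton mass. The positivity bound [1] reads $|H_i|\le f_i$. We assume that $\tilde U$ and $\tilde\Delta$ are integrable over the $b$ plane, so that $U$ and $\Delta$ are continuous.

At tree level $E=1$, and $\Delta$ is the convolution of $H_A$ and $H_B$ with weight $\cos2\phi$, where $\phi$ is the angle between the gluon transverse momenta. Evolution to $Q\ge Q_0$ gives

$$
E(b)=\exp\left[-D(b)\ln(Q^2/Q_0^2)\right],\tag{3}
$$

with $D$ proportional to the Collins–Soper kernel. Factors independent of $b$ are absorbed in $\mathcal H_\pm$.

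Let $v=b^2$, $b_0=2e^{-\gamma_E}$ and $\mu_b=b_0/b$. We call the evolution *dispersive* if

$$
\frac{dD}{d\ln v}=\frac{C_A}{\pi}\alpha_s(\mu_b)+g_Kv,\qquad
\alpha_s(\mu)=\int_0^\infty\frac{dm^2\,\varrho(m^2)}{m^2+\mu^2},\qquad g_K,\varrho\ge0.\tag{4}
$$

This is the one-loop kernel with the usual quadratic nonperturbative term. It includes the running coupling with its Landau pole subtracted [11], for which $\varrho=(4\pi/\beta_0)/[\ln^2(m^2/\Lambda^2)+\pi^2]$ and $\beta_0=11-2n_f/3$.

By Eq. (4), $dD/dv$ is completely monotone in $v$, and hence so is $E$. Bernstein's theorem then gives

$$
E(b)=\int_{[0,\infty)} e^{-tb^2}\,d\mathcal E(t),\qquad d\mathcal E\ge0.\tag{5}
$$

Since $\alpha_s(\infty)=0$, $E$ grows more slowly than any power of $1/b$ as $b\to0$.

### Size of the modulation

In this section we take $|H_i|\le f_i$ and normalize $\int d^2\mathbf p\,f_i=1$. We let $E$ be the characteristic function of any isotropic recoil $\mathbf l$ that is independent of the gluon momenta, so that $\mathbf q=\mathbf p+\mathbf k+\mathbf l$. The recoil may represent soft emissions or detector resolution. Then $U\pm\Delta$ are probability densities, with averages denoted by $\langle\cdots\rangle_\pm$.

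**Result 1.** *Let $0<s\le4$, and let $p$, $k$ and $l$ have finite moments of order $s$. Then*

$$
A_s\equiv\frac{\langle q^s\rangle_+-\langle q^s\rangle_-}{\langle q^s\rangle_++\langle q^s\rangle_-}
\quad\text{satisfies}\quad
|A_s|\le\frac{s\,|s-2|}{(s+2)(s+4)},\tag{6}
$$

*and the constant is optimal. If $x_A=x_B$ and $E\ge0$, then $(s-2)A_s\ge0$, even if $h_1^{\perp g}$ has nodes.*

Let $\langle\cdots\rangle_{pk}$ be the average over directions and recoil at fixed $p$ and $k$. Then

$$
A_s=\frac{\int d^2\mathbf p\,d^2\mathbf k\,H_AH_B\,\langle q^s\cos2\phi\rangle_{pk}}{\int d^2\mathbf p\,d^2\mathbf k\,f_Af_B\,\langle q^s\rangle_{pk}},
$$

so it suffices to compare the two averages. For $p=k=1$ without recoil they are $c_2$ and $c_0$, where

$$
c_m=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\Big|2\cos\frac\phi2\Big|^s\cos m\phi
=\frac{\Gamma(1+s)}{\Gamma(1+\frac s2+m)\,\Gamma(1+\frac s2-m)}.
$$

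The ratio $|c_2|/c_0$ is the constant in Eq. (6). It is approached when $H_i=f_i$ are concentrated near one common momentum, which proves optimality.

For $0<s<4$ with $s\ne2$, scaling gives

$$
q^s=C_s\int_0^\infty\frac{db}{b^{1+s}}\left[J_0(qb)-1+\theta(s-2)\frac{q^2b^2}4\right].
$$

The bracket has a fixed sign, so $C_s$ has the sign of $s-2$ and we may average under the integral. The subtractions drop out because $\langle\cos2\phi\rangle_{pk}=\langle q^2\cos2\phi\rangle_{pk}=0$. The addition theorem for $J_0$ leaves

$$
\langle q^s\cos2\phi\rangle_{pk}=C_s\int_0^\infty\frac{db}{b^{1+s}}\,J_2(pb)J_2(kb)E(b).\tag{7}
$$

By $|E|\le1$ and the Cauchy–Schwarz inequality, its modulus is at most

$$
(pk)^{s/2}\,|C_s|\int_0^\infty\frac{db}{b^{1+s}}\,J_2(b)^2=|c_2|\,(pk)^{s/2}.
$$

For the denominator, $|\mathbf q|^s$ is subharmonic in the plane, so an isotropic recoil can only increase its average. Also

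$$
|\mathbf p+\mathbf k|^2=(p-k)^2+4pk\cos^2(\phi/2)\ge4pk\cos^2(\phi/2).
$$

Hence $\langle q^s\rangle_{pk}\ge c_0(pk)^{s/2}$, which proves Eq. (6). For $x_A=x_B$, Eq. (7) turns the numerator of $A_s$ into $C_s\int db\,b^{-1-s}E\tilde H_A^2$, which fixes the sign. The cases $s=2,4$ follow by taking limits from below.

At central rapidity and for $E\ge0$, positivity thus allows exactly the ranges

$$
1\le\frac{\langle q_T\rangle_-}{\langle q_T\rangle_+}\le\frac87,\qquad
1\le\frac{\langle q_T^4\rangle_+}{\langle q_T^4\rangle_-}\le\frac75.\tag{8}
$$

### Higgs transverse momentum distribution

We now drop the positivity bound and the finiteness of moments, and consider observables confined to small $q$. With $u=q^2$, define

$$
T(u)=\int_0^u du'\,(u-u')\,\Delta(\sqrt{u'})
=\frac{2u}\pi\int_0^\infty\frac{db}b\,J_2(\sqrt u\,b)\,\tilde\Delta(b).\tag{9}
$$

The second form follows by integrating the series of $J_0$ twice.

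**Result 2.** *Assume either of the following.*

*(a) $H_A$ and $H_B$ have the same fixed sign, $\int d^2\mathbf p\,p^{-1/2}|H_i|<\infty$, and the evolution is dispersive or absent.*

*(b) At the scale $Q_0$, $\tilde\Delta(b)/b$ is nonnegative and nonincreasing, and $D(b)$ is any nondecreasing function.*

*Then, for all $Q\ge Q_0$ and every continuous convex weight $w$ on $[0,\infty)$ that vanishes at large argument,*

$$
\int d^2\mathbf q\;w(q^2)\,\Delta(q)\ge0.\tag{10}
$$

The rapidity is arbitrary, and case (a) admits the perturbative tail $H\sim1/p^2$.

Any such weight can be written as $w(u')=\int(u-u')_+\,dw'(u)$, with $dw'\ge0$. The left side of Eq. (10) is therefore $\pi\int T\,dw'$, and we must show that $T\ge0$.

In case (a), insert Eqs. (2) and (5) into Eq. (9). The bound $|J_2(z)|\le C\min(z^2,z^{-1/2})$ makes the multiple integral absolutely convergent. Thus $T$ is a superposition, with nonnegative weights, of

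$$
\int_0^\infty\frac{db}b\,J_2(qb)J_2(pb)J_2(kb)\,e^{-tb^2}
=\frac{q^2p^2k^2}{512}\int_0^\infty db\,b^5\,j(qb)\,j(pb)\,j(kb)\,e^{-tb^2},\tag{11}
$$

where $j(z)=8J_2(z)/z^2$. This function is the characteristic function of a uniformly distributed unit vector in six dimensions. Up to a positive constant, the last integral is therefore a probability density in $\mathbb R^6$, evaluated at radius $q$. It is the density of the sum of a Gaussian vector and two isotropic vectors of lengths $p$ and $k$. So Eq. (11) is nonnegative for $t>0$, and by continuity for $t=0$.

In case (b), multiplication by $E$ keeps $\tilde\Delta/b$ nonnegative and nonincreasing. It is then a positive superposition of steps $\theta(b'-b)$. The claim follows from Cooke's inequality, $\int_0^zJ_2(z')\,dz'\ge0$ for all $z\ge0$ [12].

When the two sum rules hold, Eq. (10) extends to every convex weight for which the integral converges. Indeed, a convex function is a linear function plus a positive superposition of $(u-u')_+$ and $(u'-u)_+$. These two differ by a linear function, and linear functions integrate to zero against $\Delta$. The scalar distribution of $q_T^2$ then has the same mean as the pseudoscalar one and is larger in the *convex order* of probability theory.

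Convexity is also necessary. At tree level, for a twice continuously differentiable weight,

$$
\langle w(q^2)\cos2\phi\rangle_{pk}=\tfrac12p^2k^2\,w''(p^2)+o(k^2),\qquad k\to0.
$$

If $w''(p^2)<0$ somewhere, positive $H_A$ and $H_B$ concentrated near $p$ and near a small $k$ violate Eq. (10).

Because the kernel (11) is nonnegative, the choice $H_i=f_i$ maximizes the modulus of every convex observable among all $|H_i|\le f_i$. We can thus find the largest tree-level effect for the Gaussian $f_1^g$ of Ref. [2], without an Ansatz for $h_1^{\perp g}$.

For that $f_1^g$, the vectors $\mathbf p\pm\mathbf k$ are independent Gaussians of equal width. The variable $\xi=q^2/(q^2+|\mathbf p-\mathbf k|^2)$ is uniform on $[0,1]$ and independent of its denominator. If $\vartheta$ is the angle between the two vectors and $c=2\xi-1$, then

$$
\cos^2\phi=\frac{c^2}{c^2+(1-c^2)\sin^2\vartheta},
$$

which averages over $\vartheta$ to $|c|$. Since $u^{s/2}$ is convex or concave, we obtain, for all $s>0$,

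$$
\max_{h_1^{\perp g}}|A_s|
=\Big(1+\frac s2\Big)\left|\int_0^1d\xi\,\xi^{s/2}\big(2|2\xi-1|-1\big)\right|
=\frac{|s-4+2^{2-s/2}|}{s+4}.\tag{12}
$$

This is $(3-2\sqrt2)/5\approx3.4\%$ for $s=1$ and $1/8$ for $s=4$.

### Number of nodes

The ordering (10) does not limit the number of nodes, by which we mean sign changes. Take a Gaussian $f_1^g$, in units where $\langle p_T^2\rangle=4$, and

$$
\tilde H_A=\tilde H_B=\mathcal N v\sum_{j=1}^N\epsilon^je^{-\epsilon^jv},\qquad 0<\epsilon<1.
$$

Then $h_1^{\perp g}$ is a positive sum of Gaussians narrower than $f_1^g$, so it obeys the positivity bound for small $\mathcal N>0$. At tree level,

$$
\Delta(q)=\frac{\mathcal N^2}{2\pi}\sum_{i,j}\frac{\epsilon^{i+j}}{(\epsilon^i+\epsilon^j)^3}\,
G\!\left(\frac{q^2}{4(\epsilon^i+\epsilon^j)}\right),\qquad
G(\xi)=\Big(1-2\xi+\frac{\xi^2}2\Big)e^{-\xi}.
$$

Set $q^2=8\xi\epsilon^m$, with $1\le m\le N$ and fixed $\xi>0$, and let $\epsilon\to0$. Terms with $i,j>m$ are exponentially small. A remaining term with $i\le j$ is $O(\epsilon^{j-2i})$, so $i=j=m$ dominates:

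$$
\Delta=\frac{\mathcal N^2}{16\pi\epsilon^m}\,[G(\xi)+O(\epsilon)].
$$

The signs of $G$ at $\xi=\frac12,2,4$ are $+,-,+$. For small $\epsilon$ there are therefore at least $2N$ nodes.

For the standard models, in contrast, the nodes can be counted exactly.

**Result 3.** *Suppose that $\tilde\Delta>0$ for $b>0$ and*

$$
\frac{d\ln\tilde\Delta}{d\ln v}=\gamma-cv-\int_{(0,\infty)}\frac{v}{v+\lambda}\,dS(\lambda),\tag{13}
$$

*with $c\ge0$, $dS\ge0$ and $\int dS/(1+\lambda)<\infty$. Then $\Delta(0)>0$, and $\Delta(q)$ has exactly $n=\max(0,\lceil\gamma\rceil)$ nodes.*

Positivity at $q=0$ is immediate. For the upper bound on the number of nodes we adapt a factorization that Simon and Kwaśnicki used for bell-shaped functions [13]. We also use Descartes' rule of signs [14]: a sum or integral of real exponentials has no more sign changes than its coefficients, ordered by exponent. Pointwise limits cannot increase the number of sign changes, so we may approximate.

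Write $\tilde\Delta=v^n\psi(v)$, where $\psi$ is nonincreasing because $n\ge\gamma$. By dominated convergence it suffices to treat $v^n\psi(v+\epsilon)e^{-\epsilon v}$ for $\epsilon>0$. With $S(\lambda)$ the measure of $(0,\lambda]$, integration of Eq. (13) gives

$$
\frac{\psi(v+\epsilon)}{\psi(\epsilon)}
=\exp\left[-cv-\int_\epsilon^\infty\frac{v\,\varphi(\lambda)\,d\lambda}{\lambda(\lambda+v)}\right],\qquad
\varphi(\lambda)=n-\gamma+S(\lambda-\epsilon).
$$

Split the nondecreasing function $\varphi\ge0$ into integer and fractional parts. The integer part is a sum of unit steps at points $\lambda_j$, each giving a factor $(1+v/\lambda_j)^{-1}$. We keep finitely many of them.

For the fractional part, cut off the integral at large $\lambda$ and divide its range into small cells. In each cell, replace the fractional part by the indicator of a subinterval $[y_i,z_i]$ with the same integral. Dropping empty intervals, we can arrange $y_1<z_1<y_2<z_2<\cdots$.

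Finally, insert $n+1$ factors $(1+v/\omega_j)^{-1}$, with $\omega_0<\cdots<\omega_n$ large and above all the $z_i$. Up to a positive constant, the approximants are

$$
e^{-(c+\epsilon)v}\,F(v)\prod_j\frac1{1+v/\lambda_j},\qquad
F(v)=v^n\prod_i\frac{1+v/z_i}{1+v/y_i}\,\prod_{j=0}^n\frac1{1+v/\omega_j}.\tag{14}
$$

They converge pointwise as the cells shrink, the cutoffs are removed and $\omega_0\to\infty$. They are bounded by $v^ne^{-\epsilon v}$, so their transforms (2) also converge.

The rational function $F$ vanishes at infinity. By interlacing, its residues at all the $-y_i$ and at $-\omega_0$ have the same sign, and only $n$ poles lie beyond these. Descartes' rule shows that $F$ is the Laplace transform of an exponential sum $g(t)$ with at most $n$ sign changes.

A factor $(1+v/\lambda)^{-1}$ replaces $g$ by $\lambda e^{-\lambda t}\int_0^te^{\lambda t'}g(t')\,dt'$, which adds no sign changes by Rolle's theorem. The exponential in Eq. (14) only shifts $g$. For the resulting $g$, the transform to momentum space is

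$$
\int_{c+\epsilon}^\infty\frac{dt}{4\pi t}\,g(t)\,e^{-q^2/4t}.
$$

By Descartes' rule again, it has at most $n$ nodes.

For the lower bound, suppose that $\Delta$ has $m<\gamma$ nodes. Choose a polynomial $P$ of degree $m$ with $P(q^2)\Delta(q)\ge0$, and set

$$
\Phi(t)=\int d^2\mathbf q\,e^{-tq^2}\Delta(q)=\frac1{4t}\int_0^\infty dv\,e^{-v/4t}\,\tilde\Delta .
$$

Equation (13) gives $\tilde\Delta=O(v^{\gamma-\delta})$ at small $v$ for every $\delta>0$. Hence $\Phi^{(j)}(t)=O(t^{\gamma-\delta-j})$, which tends to zero as $t\to0$ for all $j\le m$ if $\delta$ is small. But

$$
P(-\partial_t)\Phi(t)=\int d^2\mathbf q\,e^{-tq^2}P(q^2)\Delta(q)
$$

is positive and grows as $t$ decreases. This contradiction proves Result 3.

Dispersive evolution preserves the form (13) and leaves $\gamma$ unchanged, because

$$
\frac1{m^2+\mu_b^2}=\frac1{m^2}\,\frac v{v+b_0^2/m^2}.
$$

The number of nodes in this class is therefore the same at all $Q\ge Q_0$. A Gaussian $h_1^{\perp g}$ has $\tilde H\propto ve^{-tv}$ and $\gamma=2$.

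For $h_1^{\perp g}\propto(p^2+m^2)^{-\nu}$ with $\nu\ge2$, one has $\tilde H\propto b^{\nu-1}K_a(mb)$, where $a=|3-\nu|$. The Grosswald–Ismail formula [15] states that, for $a\ge0$,

$$
-\frac{d\ln[z^aK_a(z)]}{d\ln z^2}=\frac{zK_{a-1}(z)}{2K_a(z)}
=\frac2{\pi^2}\int_0^\infty\frac{z^2}{z^2+t^2}\,\frac{dt}{t\,[J_a^2(t)+Y_a^2(t)]}.
$$

So Eq. (13) holds with $\gamma=\min(2,2\nu-4)$. This gives the following patterns, at tree level and after any amount of dispersive evolution.

| $h_1^{\perp g}$ at $Q_0$ | Nodes | Signs of $\Delta$ |
|---|---|---|
| Gaussian, or $\nu>5/2$ | 2 | $+\,-\,+$ |
| $2<\nu\le5/2$ | 1 | $+\,-$ |
| $\nu=2$ | 0 | $+$ |

The first row confirms the expectation of Ref. [2] for its own model. The second contradicts the general statement made there, since these functions obey positivity with a normalizable $f_1^g\propto(p^2+m^2)^{1-\nu}$. The third has the power of the perturbative tail. In the last two rows the slow falloff invalidates one and both sum rules, respectively.

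### Large mass limit

We now turn to the resummed QCD expression, without assuming Eq. (4). Let $\ell=\ln(\mu_b^2/\Lambda^2)$ and $L=\ln(Q^2/\Lambda^2)$, and keep $x_A$ and $x_B$ fixed. In the perturbative region $\ell\ge\ell_0$, we take $\tilde U$ and $\tilde\Delta$ positive and of the Collins–Soper–Sterman form [5,16],

$$
\eta_W(\ell)\equiv\frac{\partial\ln\tilde W}{\partial\ell}=a(\ell)(L-\ell)+\delta_W(\ell),\qquad a=\frac{dD}{d\ln v}.\tag{15}
$$

With $\kappa=4C_A/\beta_0$, our hypotheses as $\ell\to\infty$ are

$$
a\sim\frac\kappa\ell,\qquad a'\sim-\frac\kappa{\ell^2},\qquad
\delta_W=o\Big(\frac{\ln\ell}\ell\Big),\qquad \delta_W'=o\Big(\frac1\ell\Big).\tag{16}
$$

The first two express asymptotic freedom and allow any number of loops. The last two say that the remaining factors, including the collinear distributions, vary only logarithmically with the scale. For example, a power of $\alpha_s(\mu_b)$ contributes $O(1/\ell)$ to $\delta_W$. At large $b$ we assume only that $\tilde W$ is integrable at $Q_0$ and that $D$ is bounded below.

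The ratio $\rho=\tilde\Delta/\tilde U$ does not depend on $Q$. The known matching [4,8] gives, at leading order,

$$
\rho=\frac{\alpha_s^2(\mu_b)}{\pi^2}\,r(x_A)\,r(x_B),\qquad
r(x)=\frac1{f_g(x)}\int_x^1\frac{dz}z\,\frac{1-z}z\Big[C_Af_g\Big(\frac xz\Big)+C_F\Sigma\Big(\frac xz\Big)\Big],\tag{17}
$$

where $f_g$ and $\Sigma$ are the collinear gluon and quark singlet distributions at $\mu_b$.

Define $\ell_s$ by $a(\ell_s)(L-\ell_s)=1$. This is the Parisi–Petronzio saddle point [16], and $\ell_s/L\to\tau_0=\kappa/(1+\kappa)$, which is $36/59$ for five flavors. Also set $\ell_q=\ln(q^2/\Lambda^2)$ and $\ell_*=\max(\ell_q,\ell_s)$.

**Result 4.** *Under these hypotheses, as $Q\to\infty$, both $U$ and $\Delta$ are positive for $0\le q\le Q/L$, and uniformly in this range*

$$
R(q)=\rho(\ell_*)\,[1+o(1)].\tag{18}
$$

The saddle point and the ratio of Gamma functions below are familiar from unpolarized resummation [16,17]. A related estimate of $R(0)$ for Gaussian input appears in Ref. [5]. The task here is to control the polarized ratio uniformly in $q$, including the transition at $\ell_q\simeq\ell_s$.

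We drop the label $W$, and let $c$ and $C$ denote positive constants. For fixed $\epsilon>0$ and large $L$, Eq. (16) implies

$$
-C/L\le\eta'\le-c/L\qquad(\epsilon L\le\ell\le2L).\tag{19}
$$

For $\ell\ge2L$ it gives $|\eta'|\le C/L$ and $-C\le\eta<0$.

*Large distances.* Integration of Eq. (15) gives

$$
\ln\frac{\tilde W(\ell_s)}{\tilde W(\epsilon L)}=\kappa L\Big[\ln\frac{\tau_0}\epsilon-\tau_0+\epsilon+o(1)\Big].
$$

Fix $\epsilon$ so small that this exceeds $2L$. The function $\tilde W$ increases on $[\ell_0,\epsilon L]$. The region $\ell<\ell_0$ contributes at most $e^{CL}$ to Eq. (2), whereas $\ln\tilde W(\epsilon L)\sim\kappa L\ln L$. In units $\Lambda=1$, the whole region $\ell<\epsilon L$ thus contributes $O(e^{-2L}\tilde W(\ell_s))$. So do the boundary terms at $\ell=\epsilon L$ that arise below.

The terms we retain will be at least $c\,e^{-L}\tilde W(\ell_s)/L$. We may therefore restrict all integrals to $\ell\ge\epsilon L$.

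*The oscillating region.* Suppose $\ell_q>\epsilon L$. Since $L-\ell_q\ge2\ln L$, Eqs. (15) and (16) give

$$
L\,\eta(\ell_q)\to\infty,\qquad \eta_\Delta(\ell_q)/\eta_U(\ell_q)\to1.\tag{20}
$$

In particular, $|\eta(\ell)|\le\eta(\ell_q)(1+|\ell-\ell_q|)$.

Put $z=qb$ and $V=\eta\tilde W$, so that $d\tilde W/dz=-2V/z$. For $z\ge b_0$ we have $\tilde W(\ell)\le\tilde W(\ell_q)$, and hence

$$
\Big|\frac{dV}{dz}\Big|=\frac2z\,|\eta^2+\eta'|\,\tilde W\le C\,V(\ell_q)\,\frac{1+\ln z}z.\tag{21}
$$

Two integrations by parts give

$$
\int dz\,zJ_0\tilde W=\big[zJ_1\tilde W\big]+2\int dz\,J_1V
=\big[zJ_1\tilde W-2J_0V\big]+2\int dz\,J_0\frac{dV}{dz}.\tag{22}
$$

Since $J_0=O(z^{-1/2})$, the region $z\ge b_0$ contributes $O(\tilde W(\ell_q)/q^2)$ to $W(q)$.

To prove uniformity, it suffices to consider sequences of pairs $(Q,q)$ along which $(\ell_*-\ell_s)/L$ converges. There are two cases.

*The limit is positive.* Then $\ell_*=\ell_q$ and $\eta(\ell_q)\to\eta_*\in[0,1)$. By Eqs. (19) and (20), $V/V(\ell_q)$ tends to $(z/b_0)^{-2\eta_*}$ at fixed $z$, and its derivative converges as well.

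For $z<b_0$, its modulus is at most $C(1+|\ln z|)z^{-2\eta(\ell_q)}$, which is integrable against $J_1$ uniformly along the sequence. For $z>b_0$ we use the last form of Eq. (22) with the bound (21). Dominated convergence gives

$$
\frac{\pi q^2W(q)}{V(\ell_q)}\to\int_0^\infty dz\,J_1(z)\Big(\frac z{b_0}\Big)^{-2\eta_*}
=\Big(\frac{b_0}2\Big)^{2\eta_*}\frac{\Gamma(1-\eta_*)}{\Gamma(1+\eta_*)}>0.
$$

The limit is the same for $U$ and $\Delta$. Together with Eq. (20), this proves Eq. (18).

*The limit is zero.* Define $\chi$ by $1/\chi=L^{-1/2}+(\ell_*-\ell_s)/L$. Then $\chi\to\infty$ and $\chi\le\sqrt L$.

Let $B=b^2\tilde W$, so that $W=\int d\ell\,J_0B/4\pi$ and $\partial_\ell\ln B=\eta-1$. Since $\eta(\ell_s)=1+o(L^{-1/2})$, integrating Eq. (19) twice, and using $\eta<0$ beyond $2L$, gives

$$
\begin{aligned}
B(\ell)&\le C\,B(\ell_*)\,e^{-c|\ell-\ell_*|/\chi}&&\text{for }\ell\ge\max(\ell_q,\epsilon L),\\
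B(\ell)&\ge c\,B(\ell_*)&&\text{for }\ell_*\le\ell\le\ell_*+\chi .
\end{aligned}\tag{23}
$$

For $\ell\ge\ell_q$ we have $J_0(z)\ge J_0(b_0)>0$, so this region contributes at least $c\chi B(\ell_*)$. The oscillating region, if present, contributes $O(B(\ell_q))=O(B(\ell_*))$ and is negligible.

Up to a factor $1+o(1)$, $R$ is therefore the average of $\rho$ over $\ell\ge\max(\ell_q,\epsilon L)$ with the positive weight $J_0\,b^2\tilde U$. In that range $\partial_\ell\ln\rho=\delta_\Delta-\delta_U=o(1/\chi)$ uniformly. By Eq. (23) and dominated convergence in $(\ell-\ell_*)/\chi$, the average is $\rho(\ell_*)[1+o(1)]$. This completes the proof.

The limiting modulation is thus flat up to the saddle scale $\mu_s=\Lambda(Q/\Lambda)^{\tau_0+o(1)}$, which for the Higgs mass is about 8 GeV [17]. Above $\mu_s$ it follows Eq. (17) with $\mu_b=q_T$. At fixed momentum fractions, $R(0)$ is of order $\alpha_s^2(\mu_s)$ and falls more slowly than any power of $Q$. The effective powers between $Q^{-0.84}$ and $Q^{-1.1}$ quoted in Ref. [7] do not conflict with this. They describe a finite mass range at fixed collider energy, where $x_A$ and $x_B$ grow with $Q$.

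### Two photon decay channel

With the continuum $gg\to\gamma\gamma$ included, the azimuthally integrated cross section is $F_1U+F_2\Delta$ [2,3]. The coefficients depend on the pair mass and the Collins–Soper angle, but not on $q_T$. The background therefore multiplies $R$ by $F_2/F_1$ and leaves the nodes unchanged whenever $F_2\ne0$. After division by $F_1$, Eq. (10) orders any two parity hypotheses according to their values of $F_2/F_1$.

An isotropic Gaussian resolution in $\mathbf q$ multiplies $E$ by $e^{-cb^2}$. This preserves the properties used in all four derivations, so the results also apply to the smeared spectrum.

### Conclusions

The double node proposed in Ref. [2] depends on the form of $h_1^{\perp g}$. It persists under dispersive evolution for Gaussian input. Other admissible inputs give one node or arbitrarily many, and the resummed QCD expression at large mass has none for $q_T\le Q/L$. The more robust signature of parity is the ordering (10). Its simplest realization is the weight $(1-q_T^2/q_c^2)_+$, with $q_c$ inside the TMD region.

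The bounds (6), (8) and (12) rest on parton-model positivity, which renormalized TMDs can violate [8]. Results 2–4 do not use it. Result 4 is asymptotic and does not replace a numerical prediction at 125 GeV.
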